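\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\tr}{\operatorname{tr}}

\title{The asymptotics of tensor powers in affine Hecke categories\\ of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulembier, O'Sullivan and Tubbenhauer studied the number of indecomposable summands in tensor powers of an object of an affine Hecke category in characteristic zero. They found precise asymptotics in type $\widetilde A_1$ and for several families in type $\widetilde A_2$. We solve the problem in every irreducible affine type. For each object not supported on a finite parabolic subgroup, the number is asymptotic to $\gamma\beta^n n^{-N/2}$, where $N$ is the number of positive roots and $\beta,\gamma$ are explicit. The proof treats the summands as weighted walks in a Weyl chamber. A large weight shows that the walks reach the lowest two-sided cell, where the reflection principle applies. The same estimates give a local limit theorem for random walks on the chambers of any regular thick affine building.
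\end{abstract}

\section{Introduction}
Decomposing a tensor power of a representation of a complex semisimple group amounts to counting walks in a Weyl chamber. The reflection principle~\cite{GZ} writes the count as a coefficient extraction, and the order to which the Weyl denominator vanishes determines the subexponential growth. Hecke categories have no reflection principle of this kind, since their multiplication is governed by Kazhdan--Lusztig polynomials. We show that in affine type one holds nevertheless, up to an exponentially small error. Our main result, Theorem~\ref{thm:main}, is the resulting asymptotic formula.

\subsection{Powers of Kazhdan--Lusztig elements}
Let $G$ be a simple, simply connected complex group of rank $r$ with $N$ positive roots. Write $X\supseteq Q$ for its weight and root lattices, $\alpha_1,\dots,\alpha_r$ for the simple roots, and $W_0$ for the Weyl group, with longest element $w_0$ and degrees $d_1,\dots,d_r$. Fix a $W_0$-invariant inner product on $E=X\otimes\mathbb R$. The affine Weyl group $W=W_0\ltimes Q$ is generated by the reflections in the hyperplanes $\langle\cdot,\alpha^\vee\rangle\in\mathbb Z$. Every irreducible affine Coxeter group arises this way. We write $\ell$ for length and $t_\lambda$ for translation by $\lambda$.

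For a real number $v\geq1$, the Hecke algebra $H$ has a standard basis $T_w$, with $T_s^2=(v-v^{-1})T_s+1$ for simple reflections $s$. Its Kazhdan--Lusztig basis~\cite{KL} is
\[
C_w=\sum_{y\leq w}v^{\ell(y)-\ell(w)}P_{y,w}(v^2)\,T_y .
\]
We call $x=\sum x_wC_w\in H$ \emph{positive} if all $x_w\ge0$. It has \emph{full support} if every simple reflection lies below some $w$ with $x_w>0$. Put
\[
b(x)=\sum_w x_w,\qquad b_n(x)=b(x^n).
\]
The $C_w$ are the classes of the indecomposable Soergel bimodules in characteristic zero~\cite{EW}. So if $v=1$ and $x$ is the class of an object of the Hecke category, then $b_n(x)$ is the number of indecomposable summands of its $n$th tensor power. If $x$ does not have full support, it lies in the Hecke algebra of a finite group, where growth problems reduce to the Perron--Frobenius theorem~\cite{LTV}. We therefore assume full support.

\subsection{Weighted walks}
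Two kinds of weights appear. The first is $v$, which gives a summand with grading shift $k$ the weight $v^k$. The second is a central weighting, in which a walk ending near $\lambda\in E$ receives the weight $e^{(\xi,\lambda)}$. Mishna and Simon~\cite{MS} observed, for the groups $A_1^d$, that such a weight deforms the drift while preserving the coefficient extraction. When the weight is large the walls no longer affect the growth, and when it is trivial each wall contributes a factor $n^{-1/2}$. We use both regimes: the first to establish a structural fact about the powers of $x$, and the second to count.

\subsection{Main result and organization of the paper}
\begin{thm}\label{thm:main}
Let $W$ be an irreducible affine Weyl group, let $v\geq 1$, and let $x\in H$ be positive with full support. Then, as $n\to\infty$,
\[
b_n(x)\sim\gamma\cdot\beta^n\cdot n^{-N/2},\qquad
\gamma=M\prod_{\alpha>0}\frac{|\alpha|}{\sqrt2\,\sigma}\ \prod_{j=1}^r\frac{\Gamma(d_j/2)}{\sqrt\pi}.
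\]
The positive numbers $\beta$, $\sigma$ and $M$ are computed from matrices of size $|W_0|$ by \eqref{eq:sigma} and \eqref{eq:M}. For $v=1$ we have $\beta=\sum_{y,w}x_wP_{y,w}(1)$. The contribution to $b_n(x)$ from outside the lowest two-sided cell is $O((\vartheta\beta)^n)$ for some $\vartheta<1$.
\end{thm}

In particular the theorem applies to $x=C_w$ for every $w$ whose reduced expressions use all the simple reflections. The proof occupies Section~\ref{sec:proof}. It ends with a second application, Theorem~\ref{thm:building}, to affine buildings.

\begin{example}[The sum of the generators]
Take $v=1$ and $x=\sum_sC_s$. In type $\widetilde A_1$ one finds $\beta=4$, $M=1/2$ and $\sigma^2=|\alpha|^2/8$. Thus $b_n\sim4^n/\sqrt{\pi n}$, in agreement with the exact value $\binom{2n}{n}$.

In type $\widetilde A_2$ the matrix $L_1(x)$ of Section~\ref{sec:coeff} has size six. Rotation of the diagram splits its rows into two orbits of size three, on which the numbers $\epsilon_i$ of Lemma~\ref{lem:M} equal $1$ and $2$. On invariant vectors the matrix acts as $\left(\begin{smallmatrix}4&8\\1&2\end{smallmatrix}\right)$, with eigenvector $(4,1)$ for $\beta=6$. Hence $M=15^2/(6\cdot18^2)=25/216$. The lazy simple walk on alcoves has $\sigma=|\alpha|/6$, so
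\[
b_n\sim\frac{25}{8}\sqrt{\frac2\pi}\;6^n\,n^{-3/2}.
\]
\end{example}

\subsection{Comparison to earlier formulas}
The closest work is that of Coulembier, O'Sullivan and Tubbenhauer~\cite{COT}. It gives general bounds in all affine types, precise asymptotics in type $\widetilde A_1$, and corresponding results for several families in type $\widetilde A_2$. Theorem~\ref{thm:main} gives the exponent and the constant for all types and all elements of full support.

If every $w$ in the support of $x$ is maximal in $W_0wW_0$, the Satake isomorphism reduces the problem to tensor powers of a representation of $G$. That case is due to Biane~\cite{Biane}. Coulembier, Etingof and Ostrik~\cite{CEO} evaluated its constant with the Macdonald--Mehta integral, and we do the same. For tilting modules of quantum groups at roots of unity, the order of growth was found by O'Sullivan and Tubbenhauer~\cite{OT}.

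Discarding everything outside a tensor ideal is a familiar step for finite groups, where projective modules form the ideal~\cite{BK}. The difficulty here is to show that the powers of $x$ meet the ideal at all. Their Bruhat-maximal terms can stay next to a wall forever, as happens for a Coxeter element in type $\widetilde A_2$. Proposition~\ref{prop:reach} resolves this.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The argument has five steps.
\begin{enumerate}\setlength\itemsep{-.25em}
\item Express the count in the lowest cell as a coefficient extraction.
\item Find the critical points, using the principal series.
\item Apply a large weight to show that the other cells are negligible.
\item Apply small weights to obtain Gaussian bounds.
\item Evaluate the limiting Fourier--Laplace integral.
\end{enumerate}
The letters $c,C$ denote positive constants and $\vartheta$ a constant in $(0,1)$. They may depend on $W$, $v$ and $x$, and may change from line to line. The norm of a matrix is the sum of the moduli of its entries. Points of the complex torus are written $t=e^{\zeta}$, with $t^\lambda=e^{(\zeta,\lambda)}$.

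\subsection{A coefficient expression}\label{sec:coeff}
Let $\widetilde H\supseteq H$ be the Hecke algebra of $\widetilde W=W_0\ltimes X$, and let $\flat$ be its anti-involution $C_w\mapsto C_{w^{-1}}$. We use three known facts.

\begin{enumerate}
\item[(K1)] \emph{Positivity} (see \cite{EW}). For $y\le w$, the polynomial $P_{y,w}$ has nonnegative coefficients and constant term $1$. The structure constants of the basis $C_w$ lie in $\mathbb N[v,v^{-1}]$ and are invariant under $v\mapsto v^{-1}$. In particular a nonzero structure constant has value at least $1$.

\item[(K2)] \emph{The lowest cell} (Shi~\cite{Shi}). Let $\cc\subset\widetilde W$ consist of the elements whose alcove lies in none of the strips $0<\langle\cdot,\alpha^\vee\rangle<1$, $\alpha>0$. The $C_w$ with $w\in\cc$ span a two-sided ideal $\mathcal I$.

\item[(K3)] \emph{Factorization} (Bernstein and Lusztig~\cite{Lus83}, Xi~\cite{Xi}; see also \cite{Blasiak}). The centre of $\widetilde H$ is identified with $\mathbb R[X]^{W_0}$. Its basis of irreducible characters $\chi_\lambda$ of $G$ satisfies $\chi_\lambda^\flat=\chi_{-w_0\lambda}$. There are elements $E_1=1,E_2,\dots,E_{|W_0|}$ of $\widetilde H$ such that the products
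\[
E_i\,C_{w_0}\,\chi_\lambda\,E_j^\flat\qquad(1\le i,j\le|W_0|,\ \lambda\text{ dominant})
\]
are exactly the $C_w$ with $w\in\cc$, each occurring once. Those with $j=1$ form a basis of $\widetilde HC_{w_0}$, and those with $i=j=1$ form a basis of $C_{w_0}\widetilde HC_{w_0}$.
\end{enumerate}

For $h\in\widetilde H$ and $a\in\mathcal I$, define matrices $L(h)$, $\sM(a)$ and $\Theta$ over the centre by
\[
hE_jC_{w_0}=\sum_iE_iC_{w_0}L(h)_{ij},\qquad
a=\sum_{i,j}E_iC_{w_0}\sM(a)_{ij}E_j^\flat,\qquad
C_{w_0}E_i^\flat E_jC_{w_0}=\Theta_{ij}C_{w_0}.
\]
A subscript $t$ denotes evaluation at $t$. The map $L$ is an algebra homomorphism, and the definitions give
\begin{equation}\label{eq:rules}
\sM(ha)=L(h)\sM(a),\qquad L(a)=\sM(a)\Theta,\qquad \sM_1(ah)=\sM_1(a)\,L_1(h^\flat)^{\mathsf T}.
\end{equation}
If $h$ and $a$ are positive, the entries of $L(h)$, $\sM(a)$ and $\Theta$ are nonnegative combinations of characters.

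Let $F(a)$ be the sum of the entries of $\sM(a)$, and let $A=\prod_{\alpha>0}(t^{\alpha/2}-t^{-\alpha/2})$. By (K3), $b(a)$ is the sum of the coefficients of the $\chi_\lambda$ in $F(a)$. Weyl's character formula, which is the reflection principle in this setting, gives
\begin{equation}\label{eq:reflection}
b(a)=\sum_{\mu\ \text{strictly dominant}}[t^\mu]\,A\,F(a).
\end{equation}

Write $h_\cc$ for the part of the Kazhdan--Lusztig expansion of $h$ supported on $\cc$.

\begin{lemma}\label{lem:compare}
If $h$ is positive and $\xi,\theta\in E$, then $b(h)\le\|L_1(h)\|$ and $\|\sM_{e^{\xi+i\theta}}(h_\cc)\|\le\|L_{e^\xi}(h)\|$.
\end{lemma}
\begin{proof}
Each product $C_wC_{w_0}$ is nonzero, as one sees at $v=1$. By (K1), the first column of $L(C_w)$ therefore contains a character with coefficient at least $1$. This gives the first bound. For the same reason each $\Theta_{j1}$ contains a character with coefficient at least $1$, so its value at $e^\xi$ is at least $1$. The second bound follows from the first column of $L(h_\cc)=\sM(h_\cc)\Theta$.
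\end{proof}

\subsection{The critical points}\label{sec:critical}
The matrix $L_1(x)$ need not be irreducible, so we study its spectrum in another model. For $u\in W$, write $su\succ u$ if $\ell(sut_\lambda)>\ell(ut_\lambda)$ for all sufficiently dominant $\lambda$. Lusztig's periodic module~\cite{Lus80} has basis $[u]$, $u\in W$, with
\[
T_s[u]=\begin{cases}[su]&\text{if }su\succ u,\\ [su]+(v-v^{-1})[u]&\text{otherwise.}\end{cases}
\]
Right translations commute with this action. The module is free over $\mathbb R[Q]$ on the $[w]$ with $w\in W_0$, so $h\in H$ acts by a matrix $\Pi(h)$ over $\mathbb R[Q]$. Its evaluation $\Pi_t$ is the principal series representation.

For generic $t$, the principal series of $\widetilde H$ is irreducible and is the only simple module with central character $W_0t$~\cite{Kato,Lus89}. The module $L_t$ has the same dimension and central character. Hence, for all $t$ and all $h\in H$,
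\begin{equation}\label{eq:charpoly}
\text{$\Pi_t(h)$ and $L_t(h)$ have the same characteristic polynomial, and it is $W_0$-invariant in $t$.}
\end{equation}

Call $h$ \emph{$T$-positive} if its coefficients in the standard basis are nonnegative. Then the entries of $\Pi(h)$ have nonnegative coefficients. Call a $T$-positive $x$ \emph{primitive} if each $T_w$ occurs in $x^n$ for all large $n$. A positive element of full support is primitive, because by (K1) it contains $T_1$ and every $T_s$.

Let $\Lambda(\xi)$ be the spectral radius of $\Pi_{e^\xi}(x)$ for $\xi\in E$. Let $\delta(\theta)$ be the distance from $\theta\in E$ to the lattice of points at which $e^{i\theta}$ is trivial on $Q$. These points are the critical points of the problem.

\begin{lemma}\label{lem:spectrum}
Let $x$ be primitive.
\begin{enumerate}
\item[(a)] The matrix $\Pi_{e^\xi}(x)$ is primitive. The function $\log\Lambda$ is real analytic, convex and $W_0$-invariant, and tends to infinity with $|\xi|$. There are $\beta,\sigma>0$ with
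\begin{equation}\label{eq:sigma}
\log\Lambda(\xi)=\log\beta+\tfrac12\sigma^2|\xi|^2+O(|\xi|^3).
\end{equation}
\item[(b)] Let $K_t$ be a matrix of Laurent polynomials with the same characteristic polynomial as $\Pi_t(x)$. Let $\cP$ be the rank one spectral projector of $K_1$ for $\beta$. For all $\theta$ and all sufficiently small $|\xi|$,
\[
\|K_{e^{\xi+i\theta}}^n\|\le C\beta^ne^{Cn|\xi|^2-cn\delta(\theta)^2}.
\]
For fixed $k$ and $\theta$, we have $\beta^{k-n}K_{e^{i\theta/\sqrt n}}^{n-k}\to e^{-\sigma^2|\theta|^2/2}\,\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $T_u[w]$ contains $[uw]$. So for some $m$, every entry of $\Pi(x^m)$ contains the monomials $1$ and $t^{\pm\alpha_k}$, $1\le k\le r$. This proves primitivity of the matrix and shows that $\Lambda\to\infty$. By Perron--Frobenius, $\Lambda(\xi)$ is a simple, strictly dominant eigenvalue, so it is analytic. Convexity of $\log\Lambda$ follows from H\"older's inequality~\cite{Kingman}, and invariance from \eqref{eq:charpoly}. Since $W_0$ acts irreducibly, the gradient at $0$ vanishes and the Hessian is a scalar $\sigma^2\geq0$.

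For $|\xi|\le1$, the same monomials show that each entry of $\Pi_{e^{\xi+i\theta}}(x^m)$ has modulus at most $1-c\delta(\theta)^2$ times its value at $\theta=0$. Thus the spectral radius of $\Pi_{e^{\xi+i\theta}}(x)$ is at most $\Lambda(\xi)e^{-c\delta(\theta)^2}$. Comparing with the analytic continuation of \eqref{eq:sigma} to $i\theta$ gives $\sigma>0$.

The characteristic polynomial depends only on the restriction of $t$ to $Q$. Near a critical point, therefore, $K_t$ has one simple eigenvalue close to $\beta$, with an analytic projector, and the rest of $K_t^n$ is $O((\vartheta\beta)^n)$. Away from the critical points, and for small $\xi$, compactness gives $\|K_t^n\|=O((\vartheta\beta)^n)$. Since $\delta$ is bounded, $\vartheta^n\le e^{-cn\delta(\theta)^2}$ for small $c$. Both claims in (b) now follow from \eqref{eq:sigma}.
\end{proof}

When $v=1$, every column of $\Pi_1(x)$ sums to $\sum x_wP_{y,w}(1)$. This is the value of $\beta$ stated in Theorem~\ref{thm:main}.

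\subsection{Large weights}
We first show that, under a sufficiently large weight, each $C_u$ is dominated by its top term, uniformly in $u$.

\begin{lemma}\label{lem:top}
Let $\kappa=24N$. For every $u\in W$,
\[
\sum_{y\le u}P_{y,u}(1)\,\kappa^{\ell(y)}\le2\kappa^{\ell(u)}.
\]
\end{lemma}
\begin{proof}
We claim that an element covers at most $2N$ others in the Bruhat order. Fix $\alpha>0$. The reflections in the hyperplanes $\langle\cdot,\alpha^\vee\rangle\in\mathbb Z$ generate an infinite dihedral group. The orbit of an alcove under this group has exactly one member $A_k$ in each strip $k<\langle\cdot,\alpha^\vee\rangle<k+1$. If $|k'|=|k|-1$, then $A_k$ and $A_{k'}$ are exchanged by the reflection in the hyperplane at level $(k+k'+1)/2$. This hyperplane separates $A_k$ from the fundamental alcove, so $A_{k'}<A_k$. Consequently $|k'|<|k|$ implies $A_{k'}<A_k$, with length difference at least $|k|-|k'|$. A reflection changes the parity of $k$, so $A_k$ can cover only those $A_{k'}$ with $|k'|=|k|-1$. There are at most two of these, and the claim follows on summing over $\alpha$. Since the Bruhat order is graded, at most $(2N)^i$ elements lie $i$ levels below any given one.

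Let $|f|$ be the sum of the moduli of the coefficients of a polynomial $f$. For $sw<w$, the $R$-polynomials of~\cite{KL} satisfy $R_{y,w}=R_{sy,sw}$ if $sy<y$, and $R_{y,w}=(q-1)R_{y,sw}+qR_{sy,sw}$ otherwise. Induction on $\ell(w)$ gives $|R_{y,w}|\le3^{\ell(w)-\ell(y)}$. For $y<u$ we have
\[
q^{\ell(u)-\ell(y)}P_{y,u}(q^{-1})-P_{y,u}(q)=\sum_{y<w\le u}R_{y,w}P_{w,u}.
\]
The two terms on the left have no monomial in common, so
\[
P_{y,u}(1)\le\sum_{y<w\le u}3^{\ell(w)-\ell(y)}P_{w,u}(1).
\]
Let $D_j$ be the sum of $P_{y,u}(1)$ over the $y$ with $\ell(y)=\ell(u)-j$. Then $D_0=1$ and $D_j\le\sum_{i=1}^j(6N)^iD_{j-i}$. Hence $D_j\le(12N)^j$ and $\sum_jD_j\kappa^{-j}\le2$.
\end{proof}

From now on $x$ is positive with full support.

\begin{proposition}\label{prop:reach}
There is an $m$ such that $(x^m)_\cc\ne0$.
\end{proposition}
\begin{proof}
By (K1), the set of $C_u$ occurring in $x^n$ does not depend on $v$. So take $v=1$ and identify $H$ with the group algebra. Write
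\[
x^n=\sum_u\nu_n(u)\,C_u=\sum_u\pi_n(u)\,u.
\]
Then $\pi_n(y)=\sum_u\nu_n(u)P_{y,u}(1)\ge\nu_n(y)$. Suppose that $\nu_n$ vanishes on $\cc$ for all $n$. Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:walls}
\sum_{u\in W}\pi_n(u)\,\kappa^{\ell(u)}\le2\sum_{u\notin\cc}\pi_n(u)\,\kappa^{\ell(u)}.
\end{equation}
We show that the two sides have different exponential growth.

Write $u=wt_{\lambda(u)}$ with $w\in W_0$. For $\eta\in E$, the sum $\sum_u\pi_n(u)e^{(\eta,\lambda(u))}$ is a column sum of $\Pi_{e^\eta}(x)^n$. It therefore lies between two positive multiples of $\Lambda(\eta)^n$. Define the strictly dominant vector $\xi$ by $(\xi,\cdot)=\log\kappa\sum_{\alpha>0}\langle\cdot,\alpha^\vee\rangle$. If $\lambda^+$ is the dominant conjugate of $\lambda(u)$, then
\[
\ell(u)\log\kappa=(\xi,\lambda^+)+O(1),\qquad (\xi,\lambda^+)\geq(\xi,\lambda(u)).
\]
So the left side of \eq\ref{eq:walls} is at least $c\Lambda(\xi)^n$.

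Let $s_k$ be the reflection in $\alpha_k$, and put $\xi_k=(\xi+s_k\xi)/2$. If $u\notin\cc$, then (K2) shows that $\langle\lambda^+,\alpha^\vee\rangle\le C$ for some positive root, and hence for some simple root $\alpha_k$. Since $\xi-\xi_k$ is a multiple of $\alpha_k$, we get $(\xi,\lambda^+)=(\xi_k,\lambda^+)+O(1)$. Therefore
\[
\kappa^{\ell(u)}\le C\sum_{k=1}^r\sum_{w\in W_0}e^{(w\xi_k,\lambda(u))}\qquad(u\notin\cc).
\]
By invariance of $\Lambda$, the right side of \eqref{eq:walls} is at most $C\sum_k\Lambda(\xi_k)^n$.

Finally, $\Lambda(\xi_k)<\Lambda(\xi)$. Indeed, $\log\Lambda$ is convex and takes equal values at the distinct points $\xi$ and $s_k\xi$. If its value at their midpoint were not smaller, it would be constant on the segment. By analyticity it would be constant on the whole line, contradicting $\Lambda\to\infty$. Thus \eqref{eq:walls} fails for large $n$.
\end{proof}

Return to general $v$, and write $x^n=a_n+z_n$ with $a_n=(x^n)_\cc$.

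\begin{corollary}\label{cor:rest}
For sufficiently small $|\xi|$, we have $\|L_{e^\xi}(z_n)\|\le C(\vartheta\beta)^n$. In particular $b(z_n)\le C(\vartheta\beta)^n$.
\end{corollary}
\begin{proof}
Choose $m$ with $a_m\ne0$. The primitive matrix $\Pi_1(x^m)$ is the sum of the nonnegative matrices $\Pi_1(z_m)$ and $\Pi_1(a_m)\ne0$. So $\Pi_1(z_m)$ has spectral radius less than $\beta^m$. By \eqref{eq:charpoly} the same is true of $L_1(z_m)$. Hence some power of $L_1(z_m)/\beta^m$ has norm less than $1$, and this persists at $e^\xi$ for small $\xi$.

If $n=qm+j$ with $0\le j<m$, then $x^n\equiv x^jz_m^q$ modulo $\mathcal I$. Thus $x^jz_m^q-z_n$ is positive, and $L_{e^\xi}(z_n)\le L_{e^\xi}(x)^jL_{e^\xi}(z_m)^q$ entrywise. This proves the first bound. The second follows from Lemma~\ref{lem:compare}.
\end{proof}

\subsection{Small weights}
It remains to estimate \eqref{eq:reflection} for $a=a_n$. Put $F_n=F(a_n)$.

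\begin{lemma}\label{lem:M}
For all $\theta$ and all sufficiently small $|\xi|$,
\begin{equation}\label{eq:Fn}
|F_n(e^{\xi+i\theta})|\le C\beta^ne^{Cn|\xi|^2-cn\delta(\theta)^2},\qquad
\beta^{-n}F_n(e^{i\theta/\sqrt n})\longrightarrow Me^{-\sigma^2|\theta|^2/2}.
\end{equation}
Here $M>0$. If $\bbf$ and $\bbf'$ are eigenvectors of $L_1(x)$ and $L_1(x^\flat)$ for $\beta$, then
\begin{equation}\label{eq:M}
M=\frac{\bigl(\sum_if_i\bigr)\bigl(\sum_jf'_j\bigr)}{\bbf'^{\,\mathsf T}\,\Theta_1\,\bbf},
\end{equation}
where $\Theta_1$ is the value of $\Theta$ at $t=1$. For $v=1$ its entries are $|W_0|\epsilon_i\epsilon_j$, where $\epsilon_i$ is the image of $E_i$ under the trivial character.
\end{lemma}
\begin{proof}
Since $\mathcal I$ is an ideal, $a_n=xa_{n-1}+(xz_{n-1})_\cc$, and $a_0=0$. Put $B_k=\sM((xz_{k-1})_\cc)$. By \eqref{eq:rules},
\[
\sM(a_n)=\sum_{k=1}^nL(x)^{n-k}B_k .
\]
Lemma~\ref{lem:compare} and Corollary~\ref{cor:rest} give $\|B_k(e^{\xi+i\theta})\|\le C(\vartheta\beta)^k$. Apply Lemma~\ref{lem:spectrum}(b) to $K=L(x)$, taking $c$ so small that $\vartheta e^{c\max\delta^2}<1$. Summing over $k$ proves the bound in \eqref{eq:Fn}. By dominated convergence,
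\[
\beta^{-n}\sM_{e^{i\theta/\sqrt n}}(a_n)\longrightarrow e^{-\sigma^2|\theta|^2/2}\,\sM_\infty,\qquad
\sM_\infty=\cP\sum_{k\ge1}\beta^{-k}B_k(1).
\]
Taking $\theta=0$ shows that $\sM_\infty$ has nonnegative entries. Let $M$ be their sum.

Divide the identity $L_1(x)^n=\sM_1(a_n)\Theta_1+L_1(z_n)$ by $\beta^n$ and let $n\to\infty$. This gives
\begin{equation}\label{eq:projector}
\cP=\sM_\infty\Theta_1 .
\end{equation}
Hence $\sM_\infty\ne0$ and $M>0$.

The formula for $\sM_\infty$ gives $L_1(x)\sM_\infty=\beta\sM_\infty$. We also have $a_n=a_{n-1}x+(z_{n-1}x)_\cc$, where the last term is again exponentially negligible. With \eqref{eq:rules} this gives $\sM_\infty L_1(x^\flat)^{\mathsf T}=\beta\sM_\infty$. So the growth constant of $x^\flat$ is at least $\beta$, and by symmetry it equals $\beta$. Both eigenvalues are simple, so $\sM_\infty$ is a multiple of $\bbf\bbf'^{\,\mathsf T}$. Taking the trace in \eqref{eq:projector} determines the multiple and yields \eqref{eq:M}. For the last assertion, apply the trivial character to the definition of $\Theta$.
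\end{proof}

Define the normalized coefficients
\[
g_n(\mu)=\beta^{-n}n^{N/2}\,[t^\mu]\,A F_n\qquad(\mu\in X).
\]

\begin{lemma}\label{lem:gauss}
For $n\ge1$ and $\mu\in X$, we have $|g_n(\mu)|\le Cn^{-r/2}e^{-c|\mu|^2/n}$.
\end{lemma}
\begin{proof}
The coefficient vanishes unless $|\mu|\le Cn$. In that range, write it as a Cauchy integral over the torus $|t|=e^\xi$, where $\xi=\eta\mu/n$ and $\eta$ is a small constant. Each of the $N$ factors of $A$ vanishes at the critical points, so $|A(e^{\xi+i\theta})|\le C(|\xi|+\delta(\theta))^N$. By \eqref{eq:Fn},
\[
|g_n(\mu)|\le Cn^{N/2}e^{Cn|\xi|^2-(\xi,\mu)}\int(|\xi|+\delta(\theta))^Ne^{-cn\delta(\theta)^2}\,d\theta,
\]
the integral being over the compact torus. For small $\eta$ this is at most
\[
Cn^{-r/2}\bigl(1+|\mu|/\sqrt n\bigr)^Ne^{-\eta|\mu|^2/(2n)},
\]
and the polynomial factor can be absorbed into the Gaussian.
\end{proof}

\subsection{Subexponential growth}
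Let $\omega_n$ be the signed measure on $E$ with mass $g_n(\mu)$ at $\mu/\sqrt n$. By \eqref{eq:reflection}, the number $\beta^{-n}n^{N/2}b(a_n)$ is the $\omega_n$-measure of the open dominant chamber $E^+$. By \eqref{eq:Fn}, the Fourier transform of $\omega_n$ satisfies
\[
n^{N/2}A(e^{i\theta/\sqrt n})\,\beta^{-n}F_n(e^{i\theta/\sqrt n})\longrightarrow M\prod_{\alpha>0}i(\alpha,\theta)\;e^{-\sigma^2|\theta|^2/2}.
\]
Let $\varphi$ be the centred Gaussian density on $E$ with covariance $\sigma^2I$. The limit is the transform of $M\prod_{\alpha>0}(-\partial_\alpha)\varphi$. This function is $\varphi$ times a $W_0$-antisymmetric polynomial of degree $N$. Such a polynomial is a multiple of $\prod_{\alpha>0}(\alpha,y)$, so the function equals
\begin{equation}\label{eq:density}
M\sigma^{-2N}\prod_{\alpha>0}(\alpha,y)\;\varphi(y).
\end{equation}

By Lemma~\ref{lem:gauss}, the measures $|\omega_n|$ are bounded and tight. Hence $\omega_n$ converges weakly to the measure with density \eqref{eq:density}. The same lemma shows that $|\omega_n|$ gives mass $O(\varepsilon+n^{-1/2})$ to the $\varepsilon$-neighbourhood of the walls. Therefore
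\[
\beta^{-n}n^{N/2}\,b(a_n)\longrightarrow M\sigma^{-2N}\int_{E^+}\prod_{\alpha>0}(\alpha,y)\,\varphi(y)\,dy
=\frac{M\sigma^{-N}}{|W_0|}\,\mathbb E\prod_{\alpha>0}|(\alpha,Z)|,
\]
where $Z$ is a standard Gaussian vector. The Macdonald--Mehta identity~\cite{Opdam} states that
\[
\mathbb E\prod_{\alpha>0}|(\alpha,Z)|=\prod_{\alpha>0}\frac{|\alpha|}{\sqrt2}\ \prod_{j=1}^r\frac{\Gamma(1+d_j/2)}{\Gamma(3/2)}.
\]
Since $|W_0|=\prod d_j$, the limit is $\gamma$. By Corollary~\ref{cor:rest}, the term $b(z_n)$ is exponentially smaller. This proves Theorem~\ref{thm:main}.\qed

\subsection{Walks on buildings}
Lemma~\ref{lem:spectrum} uses only $T$-positivity and the $W_0$-invariance of the characteristic polynomial of $\Pi_t$. Both remain valid when $v$ is replaced by parameters $v_s\ge1$ that are constant on conjugacy classes~\cite{Kato,Lus89}. This gives a second application.

Local limit theorems are known for isotropic walks on the special vertices of affine buildings~\cite{CW,Par07}. For walks on chambers, the only case of rank at least two that we know to have been treated for general buildings is type $\widetilde A_2$, by Parkinson and Schapira~\cite{PS}. Tolli~\cite{Tolli} has related results for certain $p$-adic groups. The use of the dominant eigenvalue of the principal series goes back to Bougerol's theorem for Lie groups~\cite{Bougerol}.

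\begin{thm}\label{thm:building}
Consider a thick, locally finite, regular building of irreducible affine type $W$. Let $p$ be an irreducible, aperiodic random walk of finite range on its chambers, with $p(C,D)$ depending only on the Weyl distance from $C$ to $D$. Then there is a positive function $h$ such that
\[
p^{(n)}(C,D)\sim h(C,D)\cdot\beta^n\cdot n^{-N-r/2}.
\]
Here $\beta$ is the Perron--Frobenius eigenvalue of $\Pi_1(x)$, where $x$ is the transition operator.
\end{thm}
\begin{proof}
Let $q_s+1$ be the number of chambers on a panel of type $s$, and put $v_s=\sqrt{q_s}$. Define $q_w$ multiplicatively along reduced words. The operator summing over the chambers at Weyl distance $w$ is $q_w^{1/2}T_w$, so $x$ is a primitive element of $H$. Let $\tau$ be the trace on $H$ that extracts the coefficient of $T_1$. If $w$ is the Weyl distance from $C$ to $D$, then
\[
p^{(n)}(C,D)=q_w^{-1/2}\,\tau(x^nT_{w^{-1}}).
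\]

Let $e$ be the idempotent proportional to $\sum_{u\in W_0}q_u^{1/2}T_u$. Choose the special vertex at the origin so that Macdonald's spherical Plancherel measure has no exceptional part. This is always possible, and the choice matters only in types $\widetilde A_1$ and $\widetilde C_r$. The Plancherel formula~\cite{Macdonald,Par06} then reads
\begin{equation}\label{eq:plancherel}
\tau(a)=\int\tr\Pi_t(a)\;\mathfrak m(t)\,dt\qquad(a\in eHe).
\end{equation}
The integral is over the unitary characters of $Q$. The density $\mathfrak m$ is continuous, and near $\theta=0$ it satisfies $\mathfrak m(e^{i\theta})=(c+O(|\theta|))\prod_{\alpha>0}(\alpha,\theta)^2$ with $c>0$. Both sides of \eqref{eq:plancherel} are traces, so their values on $aea'$ equal their values on $ea'ae$. Hence \eqref{eq:plancherel} holds on the whole ideal $HeH$.

By primitivity, $x^m=\varepsilon e+y$ for some $m$, some $\varepsilon>0$ and some $T$-positive $y$. As in Corollary~\ref{cor:rest}, $\Pi_1(y)$ has spectral radius less than $\beta^m$. For $n=km+j$ with $0\le j<m$, put $y_n=x^jy^kT_{w^{-1}}$. Then $x^nT_{w^{-1}}-y_n\in HeH$. Since $y_n$ is $T$-positive, both $\tau(y_n)$ and $|\tr\Pi_t(y_n)|$, for unitary $t$, are at most $\tr\Pi_1(y_n)=O((\vartheta\beta)^n)$. Therefore
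\[
\tau(x^nT_{w^{-1}})=\int\tr\bigl(\Pi_t(x)^n\,\Pi_t(T_{w^{-1}})\bigr)\,\mathfrak m(t)\,dt+O((\vartheta\beta)^n).
\]
The only critical point on this torus is $t=1$. Substitute $t=e^{i\theta/\sqrt n}$ and apply Lemma~\ref{lem:spectrum}(b) with $K=\Pi(x)$. By dominated convergence, the integral is asymptotic to a positive constant times
\[
\beta^nn^{-N-r/2}\,\tr\bigl(\cP\,\Pi_1(T_{w^{-1}})\bigr).
\]
This trace is positive, because all entries of $\cP$ are positive and $\Pi_1(T_{w^{-1}})$ is nonnegative and nonzero.
\end{proof}

\section{General observations and future work}
The proof also describes a typical summand. Choose one uniformly from the $n$th tensor power. With probability tending to one exponentially fast, it lies in the lowest cell and so has a highest weight $\lambda$ by (K3). The vector $\lambda/\sqrt n$ converges in law, with limiting density proportional to \eqref{eq:density} on the dominant chamber. In type $\widetilde A_r$ this is the eigenvalue law of a traceless Gaussian real symmetric matrix.

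We have shown that the other two-sided cells contribute at a smaller exponential rate, but we have not determined their individual asymptotics. We expect the reductive centralizers of unipotent elements of $G$ to govern the corresponding exponents.

Theorem~\ref{thm:main} is restricted to equal parameters and characteristic zero. With unequal parameters (K1) can fail. For the $p$-canonical basis, neither (K3) nor the degree bound used in Lemma~\ref{lem:top} is available, so that case requires further ideas.

\end{document}
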